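\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{On Weyl's law for Steklov eigenvalues of domains with non-Lipschitz boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Weyl's law for the Steklov problem in every bounded domain in $\mathbb{R}^d$, $d\ge2$, whose boundary is locally the graph of a function from the Sobolev space $W^1_{2d-2}$. The condition $\nabla f\in L_{2d-2}$ on such a function $f$ cannot be replaced by any weaker Orlicz condition, even if the spectrum is discrete and the boundary is H\"older continuous with every exponent less than $1$. For $d\ge3$, we also prove the law for a class of Sobolev extension domains that contains all chord-arc domains.
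\end{abstract}

\noindent{\bf Keywords}: Steklov eigenvalues; Weyl's law; Rough boundaries; Singular measures.

\section{Introduction}

Let $\Omega\subset\mathbb{R}^d$, $d\ge2$, be a bounded domain. Put $m:=d-1$, and suppose that the restriction $\mu$ of the $m$-dimensional Hausdorff measure to $\partial\Omega$ is finite. For a bounded Borel function $V\ge0$ on $\partial\Omega$, consider the Steklov problem
\begin{equation}\label{steklov}
\Delta u=0 \ \mbox{ in } \Omega,\qquad \partial_{\mathbf n}u=\sigma Vu \ \mbox{ on } \partial\Omega .
\end{equation}
Its spectrum is described by the quadratic forms
\begin{eqnarray*}
&&\mathcal{E}_{\lambda V}[u]:=\int_\Omega|\nabla u|^2\,dx-\lambda\int_{\partial\Omega}V|u|^2\,d\mu,\qquad\lambda>0,\\
&&\mathrm{Dom}(\mathcal{E}_{\lambda V}):=W^1_2(\Omega)\cap C(\overline\Omega).
\end{eqnarray*}
We write $N(\lambda,V)$ for the Morse index of $\mathcal{E}_{\lambda V}$. When the spectrum of \eqref{steklov} is discrete, this is the number of eigenvalues $\sigma<\lambda$. It is also the number of negative eigenvalues of the Laplacian with the Robin condition $\partial_{\mathbf n}u=\lambda Vu$. Weyl's law is the formula
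\begin{equation}\label{weyl}
\lim_{\lambda\to+\infty}\lambda^{-m}N(\lambda,V)=\varkappa_m\int_{\partial\Omega}V^m\,d\mu,\qquad
\varkappa_m:=\frac{|\{\xi\in\mathbb{R}^m:|\xi|<1\}|}{(2\pi)^m}\,.
\end{equation}
For $V=1$, it shows that the Steklov spectrum determines the area of $\partial\Omega$.

How much regularity of $\partial\Omega$ is needed for \eqref{weyl} is an old question (see \cite{CGGS,GP} and the references therein). The formula goes back to Sandgren \cite{San} for smooth boundaries, and it was extended to various piecewise smooth ones by Suslina \cite{Sus} and Agranovich \cite{Agr}. The Lipschitz case was settled by Karpukhin, Lagac\'e and Polterovich \cite{KLP} for $d=2$, and by Rozenblum \cite{RozL} for all $d$ (see \cite{HO} for higher order problems). The Lipschitz condition is not the true limit. In the plane, \cite{KLP} also covers inward cusps and all outward power cusps that leave the spectrum discrete. That proof depends on conformal mappings. For $d\ge3$, as far as we know, the law has remained open for all general classes of domains wider than the Lipschitz one, and the borderline regularity has not been identified.

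We determine this borderline for domains that are locally bounded by the graph of a function $f$. Weyl's law holds if $\nabla f\in L_{2d-2}$ (Theorem \ref{mainthm}), and it may fail under any weaker Orlicz condition on $\nabla f$ (Theorem \ref{sharp}). The admissible boundaries may have a dense set of cusps, and the domain need not have the Sobolev extension property. A second result (Theorem \ref{extthm}) deals with boundaries that are not graphs, and applies to all chord-arc domains. Neither proof uses the Lipschitz case.

The main tool comes from the work of Karuhanga and Shargorodsky \cite{KS} on planar Schr\"odinger operators with singular potentials, which develops the method of Birman, Solomyak and Rozenblum \cite{BS,Roz,Sol}. In \cite{KS}, the support of a singular measure is covered by $O(n)$ squares that carry equal shares of a norm of the potential. One mean value condition is imposed for each square, and a scale invariant trace inequality then bounds the potential energy on a subspace of codimension $O(n)$. We apply this scheme to the surface measure. Three changes are required.\\
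1) Functions cannot in general be extended across $\partial\Omega$, so all cells have to lie in $\Omega$. We cover the domain of $f$ and use layers under the graph, as Netrusov and Safarov \cite{NS} did for the Neumann problem. The depth of each layer is dictated by the local H\"older constant of $f$ (Lemma \ref{local}).\\
2) The constant in the local inequality depends on the shape of the cell as well as on the weight. The cover therefore has to share out two quantities at once. Each is measured in $L_{2d-2}$, and this explains the exponent (Lemma \ref{clr}).\\
3) We need an asymptotic formula, not only an estimate. The covering argument shows that subsets of $\partial\Omega$ of small measure contribute little. Near the rest of the boundary, $\Omega$ is enclosed between two almost flat Lipschitz domains that touch along a large set (Proposition \ref{criterion}).

Section \ref{aux} contains the covering lemma and other preliminaries, and Section \ref{results} contains the statements. Section \ref{method} reduces Weyl's law to an upper estimate. That estimate is proved for graphs in Section \ref{proof1} and for extension domains in Section \ref{proof2}. Optimality is the subject of Section \ref{remarks}.

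\section{Auxiliary material}\label{aux}

The Morse index $N_-(\mathbf q)$ of a Hermitian form $\mathbf q$ is the supremum of the dimensions of the subspaces on which $\mathbf q$ is negative definite.

\begin{lemma}\label{morse}
{\rm (i)} If $\mathbf q\ge0$ on the common kernel of $n$ linear functionals, then $N_-(\mathbf q)\le n$.\\
{\rm (ii)} If $\mathbf q[u]\ge\sum_i\mathbf q_i[T_iu]$ for finitely many Hermitian forms $\mathbf q_i$ and linear maps $T_i$, then $N_-(\mathbf q)\le\sum_iN_-(\mathbf q_i)$.
\end{lemma}
\begin{proof}
Let $\mathbf q$ be negative definite on a finite-dimensional space $\mathcal L$. In (i), the common kernel meets $\mathcal L$ only at $0$. In (ii), $\mathbf q_i[T_i\,\cdot]\ge0$ on a subspace of $\mathcal L$ of codimension at most $N_-(\mathbf q_i)$, and the intersection of these subspaces is trivial.
\end{proof}

In particular,
\begin{equation}\label{split}
N(\lambda,V_1+V_2)\le N\left(\frac{\lambda}{1-\theta},V_1\right)+N\left(\frac\lambda\theta,V_2\right),\qquad0<\theta<1 .
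\end{equation}

A \emph{box} will mean a closed rectangular parallelepiped whose edge lengths differ by a factor of at most $2$. We denote by $|P|$ the Lebesgue measure of a set $P$, and by $w_P$ the Lebesgue mean of a function $w$ over $P$. The next two lemmas are the part of the method of \cite{KS} that we need (see also \cite{RS} for higher dimensions).

\begin{lemma}[cf. {\cite[Lemma 2.13]{KS}}]\label{direction}
Let $\omega$ be a finite Borel measure on $\mathbb{R}^k$ without atoms. There are Cartesian coordinates in which $\omega$ vanishes on every hyperplane parallel to a coordinate hyperplane.
\end{lemma}
\begin{proof}
If $x\ne z$, then $(x-z)\cdot e\ne0$ for almost all unit vectors $e$. The diagonal is an $\omega\times\omega$ null set. By Fubini's theorem, so is the set $\{(x,z):x\cdot e=z\cdot e\}$ for almost all $e$. For such $e$, no hyperplane orthogonal to $e$ has positive measure. Almost every orthonormal basis consists of such vectors.
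\end{proof}

\begin{lemma}[cf. {\cite[Lemma 5.6]{KS}}]\label{cover}
Let $\omega\neq0$ be a finite Borel measure on a closed cube $Q\subset\mathbb{R}^k$ that vanishes on all hyperplanes parallel to the faces of $Q$. For every $n\in\mathbb N$, one can cover $Q$ by at most $\beta_kn$ boxes $P\subseteq Q$ with $\omega(P)=\omega(Q)/n$, so that no point lies in more than $\beta_k$ of them. The constant $\beta_k$ depends only on $k$.
\end{lemma}
\begin{proof}
Let $\ell$ be the edge length of $Q$. For $x\in Q$ and $0<t\le2\ell$, let $Q_x(t)$ be the closed cube with centre $x$ and edges of length $t$ parallel to those of $Q$. The set $Q_x(t)\cap Q$ is a box. Its measure is continuous in $t$ and increases from $0$ to $\omega(Q)$, so it equals $\omega(Q)/n$ for some $t=t_x$. By the Besicovitch theorem \cite[Ch.~1, Theorem 1.1]{Guz}, the cubes $Q_x(t_x)$ contain a subcover of $Q$ that splits into $\beta_k$ families of pairwise disjoint cubes. Each family has at most $n$ members.
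\end{proof}

We will use the following known facts. The constants $C$ in them do not depend on the box.

\begin{proposition}\label{facts}
{\rm (a)} Let $P\subset\mathbb{R}^m$ be a box and $f\in W^1_p(P)$, $p>m$. Then $f$ is continuous and differentiable almost everywhere {\rm\cite{EG}}. The Hausdorff measure on its graph is the image of $(1+|\nabla f|^2)^{1/2}dx$ {\rm\cite{MM}}. If $p=2m$, then Morrey's inequality reads
$$
|f(x)-f(z)|\le C\|\nabla f\|_{L_{2m}(P)}|x-z|^{1/2},\qquad x,z\in P .
$$
{\rm (b)} If $P\subset\mathbb{R}^m$ is a box and $0<\gamma<1$, then
$$
\|U-U_P\|^2_{L_{2m/(m-\gamma)}(P)}\le C\int_P\int_P\frac{|U(x)-U(z)|^2}{|x-z|^{m+\gamma}}\,dx\,dz .
$$
{\rm (c)} Let $d\ge3$, and let $\mu_0$ be a measure on $\mathbb{R}^d$ with $\mu_0(B(x,r))\le(2r)^m$ for all $x$ and $r$. Then, for every box $P\subset\mathbb{R}^d$ and every smooth $w$,
$$
\|w-w_P\|^2_{L_{2m/(m-1)}(P,\mu_0)}\le C\int_P|\nabla w|^2\,dx .
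$$
\end{proposition}

Part (b) is the fractional Sobolev--Poincar\'e inequality (see \cite[Theorem 6.7]{DPV}); both sides scale in the same way. Part (c) is D.R.~Adams' trace inequality \cite[Theorem 7.2.2]{AH}, applied to $w-w_P$ after reflection in the faces of $P$ and a cut-off, and combined with the Poincar\'e inequality.

\begin{lemma}\label{flat}
Let $Q\subset\mathbb{R}^m$ be an open cube with edge length $\ell$, and let
$$
\mathbf b_\lambda[w]:=\int_{Q\times(-\ell,0)}|\nabla w|^2\,dx\,dt-\lambda\int_Q|w(x,0)|^2\,dx .
$$
The Morse index of $\mathbf b_\lambda$ on $W^1_2(Q\times(-\ell,0))$ is $(\varkappa_m+o(1))\ell^m\lambda^m$ as $\lambda\to+\infty$. Moreover, $\mathbf b_\lambda$ is negative definite on a space of dimension $(\varkappa_m+o(1))\ell^m\lambda^m$ that consists of functions smooth up to the boundary and vanishing on all faces except $t=0$.
\end{lemma}
\begin{proof}
Let $Q=(0,\ell)^m$. Expansion in cosines shows that the index is the number of $\xi\in\frac\pi\ell(\mathbb N\cup\{0\})^m$ with $|\xi|\tanh(\ell|\xi|)<\lambda$. For the second assertion, take the span of the functions $\sinh(|\xi|(t+\ell))\prod_i\sin(\xi_ix_i)$ with $\xi\in\frac\pi\ell\mathbb N^m$ and $|\xi|\coth(\ell|\xi|)<\lambda$. Both counts have the stated asymptotics.
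\end{proof}

\begin{definition}
Let $p>m$. The domain $\Omega$ is of class $W^1_p$ if, near each of its boundary points and in suitable Cartesian coordinates $y=(y',y_d)$, it coincides with $\{y_d<f(y')\}$ for a function $f$ that belongs to $W^1_p$ on a cube in $\mathbb{R}^m$.
\end{definition}

\begin{definition}\label{tangent}
The domain $\Omega$ has a tangent half-space at $x\in\partial\Omega$ if there is a unit vector $\mathbf n$ with the following property. For every $\varepsilon>0$ and all $y$ sufficiently close to $x$,
$$
(y-x)\cdot\mathbf n<-\varepsilon|y-x|\ \Rightarrow\ y\in\Omega,\qquad
(y-x)\cdot\mathbf n>\varepsilon|y-x|\ \Rightarrow\ y\notin\overline\Omega .
$$
\end{definition}

By Proposition \ref{facts}(a), a domain of class $W^1_p$ has a tangent half-space $\mu$-almost everywhere.

We call $\Omega$ an \emph{extension domain} if there is a bounded linear extension operator $T:W^1_2(\Omega)\to W^1_2(\mathbb{R}^d)$. A \emph{chord-arc domain} (see \cite{DJ}) is a uniform domain with two further properties, required for all $x\in\partial\Omega$ and $0<r<\mathrm{diam}\,\Omega$. First, $c_0r^m\le\mu(B(x,r))\le c_1r^m$. Second, both $B(x,r)\cap\Omega$ and $B(x,r)\setminus\overline\Omega$ contain a ball of radius $cr$. Uniform domains are extension domains \cite{Jones}.

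\section{The main results}\label{results}

In domains of class $W^1_p$ and in extension domains, $W^1_2(\Omega)\cap C(\overline\Omega)$ is dense in $W^1_2(\Omega)$, and $W^1_2(\Omega)$ is compactly embedded in $L_2(\Omega)$ (see \cite[Ch.~V]{EE}). We say that \emph{the trace is compact} if $u\mapsto u|_{\partial\Omega}$ extends to a compact operator from $W^1_2(\Omega)$ to $L_2(\partial\Omega,\mu)$. In that case the spectrum of \eqref{steklov} is discrete, and $N(\lambda,V)$ is its counting function by the variational principle.

\begin{theorem}\label{mainthm}
Let $\Omega\subset\mathbb{R}^d$, $d\ge2$, be a bounded domain of class $W^1_{2d-2}$. Then the trace is compact, and \eqref{weyl} holds for every bounded Borel function $V\ge0$.
\end{theorem}

For example, the outward peak $|y'|<(-y_d)^a$, $a>1$, corresponds to $f(y')=-|y'|^{1/a}$. This function belongs to $W^1_{2d-2}$ near $0$ exactly when $a<2$, and for $a\ge2$ the spectrum is not discrete \cite{NT}. So Theorem \ref{mainthm} covers every such peak for which the question makes sense.

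The second result involves the maximal density of the boundary,
$$
\mathcal M(x):=\sup_{r>0}r^{-m}\mu(B(x,r)),\qquad x\in\partial\Omega .
$$

\begin{theorem}\label{extthm}
Let $\Omega\subset\mathbb{R}^d$, $d\ge3$, be a bounded extension domain that has a tangent half-space $\mu$-almost everywhere. Suppose that $\mu$ is finite and
\begin{equation}\label{density}
\int_{\partial\Omega}\mathcal M^{d-2}\,d\mu<\infty .
\end{equation}
Then the trace is compact, and \eqref{weyl} holds for every bounded Borel function $V\ge0$.
\end{theorem}

\begin{corollary}\label{chord}
Weyl's law \eqref{weyl} holds in every bounded chord-arc domain in $\mathbb{R}^d$, $d\ge3$. In particular, it holds in the image of a Lipschitz domain under any bi-Lipschitz homeomorphism of $\mathbb{R}^d$.
\end{corollary}

\section{The Birman--Solomyak method}\label{method}

The approach of \cite{BS} to spectral asymptotics is to compute them for a dense class of problems and to control the error by a uniform estimate. It was applied to rectifiable measures in \cite{RozC}. In our case the Dirichlet integral itself depends on the rough boundary, and we deal with this by comparing $\Omega$ with a smaller and a larger domain. Let $\chi_A$ denote the indicator function of a Borel set $A$, and put
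$$
\mathcal R(\varepsilon):=\sup_{\mu(A)<\varepsilon}\ \limsup_{\lambda\to+\infty}\lambda^{-m}N(\lambda,\chi_A).
$$

\begin{proposition}\label{criterion}
Let $\mu$ be finite, and let $\Omega$ have a tangent half-space $\mu$-almost everywhere. Then
\begin{equation}\label{lower}
\liminf_{\lambda\to+\infty}\lambda^{-m}N(\lambda,V)\ge\varkappa_m\int_{\partial\Omega}V^m\,d\mu
\end{equation}
for every bounded Borel function $V\ge0$. Formula \eqref{weyl} holds for all such $V$ if and only if $\mathcal R(\varepsilon)\to0$ as $\varepsilon\to0$.
\end{proposition}
\begin{proof}
Applying \eqref{weyl} to $V=\chi_A$ shows that the condition on $\mathcal R$ is necessary. To prove the other assertions, fix $V$ and $\varepsilon\in(0,1)$.

\emph{Step 1. Almost flat pieces.} Given a unit vector $e$, use Cartesian coordinates whose last axis points along $e$. Let $S(e,r)$ be the set of $x\in\partial\Omega$ such that, for all $y\in B(x,r)$,
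\begin{equation}\label{cones}
y_d<x_d-\varepsilon|y'-x'|\ \Rightarrow\ y\in\Omega,\qquad
y_d>x_d+\varepsilon|y'-x'|\ \Rightarrow\ y\notin\overline\Omega .
\end{equation}
This set is closed. If $\Omega$ has a tangent half-space at $x$ and $|e-\mathbf n|<\varepsilon/4$, then $x\in S(e,r)$ for small $r$. So countably many sets $S(e,r)$ cover $\mu$-almost all of $\partial\Omega$. We make them disjoint, subdivide them, and use the inner regularity of $\mu$. This gives finitely many disjoint compact sets $E_i\subseteq S(e_i,r_i)$ and numbers $v_i\ge0$ such that
$$
\mathrm{diam}\,E_i<r_i/2,\qquad v_i\le V\le v_i+\varepsilon\ \mbox{ on }E_i,\qquad
\mu(\partial\Omega\setminus E)<\varepsilon,
$$
where $E:=\bigcup_iE_i$.

Near $E_i$, we work in the coordinates attached to $e_i$. By \eqref{cones}, $|x_d-z_d|\le\varepsilon|x'-z'|$ for $x,z\in E_i$. Let $F_i:=\{x':x\in E_i\}$ and
$$
g_i^-(y'):=\max_{x\in E_i}\left(x_d-\varepsilon|y'-x'|\right),\qquad
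g_i^+(y'):=\min_{x\in E_i}\left(x_d+\varepsilon|y'-x'|\right).
$$
Both functions are $\varepsilon$-Lipschitz, and $E_i$ is the graph of either of them over $F_i$. Hence the projection of $\mu|_{E_i}$ to $F_i$ lies between $dy'$ and $(1+\varepsilon)dy'$. If $\mathrm{dist}(y,E_i)<r_i/2$, then \eqref{cones} gives
\begin{equation}\label{squeeze}
y_d<g_i^-(y')\ \Rightarrow\ y\in\Omega,\qquad y_d>g_i^+(y')\ \Rightarrow\ y\notin\overline\Omega .
\end{equation}

For $\ell_i>0$, let $\mathcal Q_i$ be the family of open cubes of the grid with step $\ell_i$ in $\mathbb{R}^m$ whose closures meet $F_i$. Since $F_i$ is compact,
\begin{equation}\label{outer}
\sum_{Q\in\mathcal Q_i}|Q\setminus F_i|\to0\ \mbox{ as }\ \ell_i\to0 .
\end{equation}
For $Q\in\mathcal Q_i$, put $Z_Q^\pm:=\{y:y'\in Q,\ |y_d-g_i^\pm(y')|<\ell_i\}$. These sets lie within distance $(1+2\sqrt m)\ell_i$ of $E_i$. If all $\ell_i$ are small, then \eqref{squeeze} holds in them, and the sets with the same sign are pairwise disjoint. The shear $(y',t)\mapsto(y',g_i^\pm(y')+t)$ and its inverse preserve volume and increase Dirichlet integrals by a factor of at most $(1+\varepsilon)^2$.

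\emph{Step 2. The upper bound on $E$.} For $u\in W^1_2(\Omega)\cap C(\overline\Omega)$ and $Q\in\mathcal Q_i$, set
$$
w_{i,Q}(y',t):=u(y',g_i^-(y')+t),\qquad y'\in Q,\quad-\ell_i<t<0 .
$$
This is well defined by \eqref{squeeze}, and Step 1 gives
$$
\mathcal E_{\lambda V\chi_E}[u]\ge(1+\varepsilon)^{-2}\sum_i\sum_{Q\in\mathcal Q_i}\mathbf b_{\lambda_i}[w_{i,Q}],\qquad
\lambda_i:=(1+\varepsilon)^3(v_i+\varepsilon)\lambda .
$$
Apply Lemmas \ref{morse}(ii) and \ref{flat} with $\ell_i$ fixed, and then let $\ell_i\to0$. Using \eqref{outer} and $|F_i|\le\mu(E_i)$, we get
\begin{equation}\label{upperE}
\limsup_{\lambda\to+\infty}\lambda^{-m}N(\lambda,V\chi_E)\le\varkappa_m(1+\varepsilon)^{3m}\int_{\partial\Omega}(V+\varepsilon)^m\,d\mu .
\end{equation}

\emph{Step 3. The lower bound.} Fix $s>0$. Let $\mathcal F_s$ be the space from Lemma \ref{flat} for the unit cube and the parameter $s(1+\varepsilon)^{-2}$. It is finite-dimensional and consists of bounded functions. Hence there is $\eta>0$ such that
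\begin{equation}\label{robust}
(1+\varepsilon)^2\int|\nabla w|^2\,dx\,dt<s\int_F|w(x,0)|^2\,dx,\qquad w\in\mathcal F_s\setminus\{0\},
\end{equation}
for every measurable $F\subseteq(0,1)^m$ with $|F|\ge1-\eta$.

For each $i$ with $v_i>0$, take $\ell_i:=s/(v_i\lambda)$. Call $Q\in\mathcal Q_i$ good if $|Q\setminus F_i|\le\eta|Q|$. By \eqref{outer}, the number of good cubes is $(|F_i|+o(1))\ell_i^{-m}$ as $\lambda\to+\infty$. Given a good cube $Q$ and $w\in\mathcal F_s\setminus\{0\}$, let $\tilde w$ be $w$ translated and dilated to $Q\times(-\ell_i,0)$. Define
$$
u(y):=\tilde w\left(y',-|y_d-g_i^+(y')|\right)\ \mbox{ in }Z_Q^+,\qquad u:=0\ \mbox{ elsewhere}.
$$
This function is Lipschitz on $\mathbb{R}^d$. By \eqref{squeeze}, $\Omega$ does not meet the part of $Z_Q^+$ above the graph of $g_i^+$. Therefore
$$
\mathcal E_{\lambda V}[u]\le(1+\varepsilon)^2\int|\nabla\tilde w|^2\,dy'dt-\lambda v_i\int_{Q\cap F_i}|\tilde w(y',0)|^2\,dy'<0,
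$$
where the last inequality is \eqref{robust} after scaling. The sets $Z_Q^+$ are disjoint, so the spaces obtained from different cubes are orthogonal with respect to $\mathcal E_{\lambda V}$. It follows that
$$
\liminf_{\lambda\to+\infty}\lambda^{-m}N(\lambda,V)\ge s^{-m}\dim\mathcal F_s\sum_iv_i^m|F_i| .
$$
As $s\to\infty$, the factor before the sum tends to $\varkappa_m(1+\varepsilon)^{-2m}$. The sum is at least $(1+\varepsilon)^{-1}\int_E(V-\varepsilon)_+^m\,d\mu$. Letting $\varepsilon\to0$, we obtain \eqref{lower}.

\emph{Step 4. The remaining part of the boundary.} By \eqref{split} and \eqref{upperE},
$$
\limsup_{\lambda\to+\infty}\frac{N(\lambda,V)}{\lambda^m}\le\frac{\varkappa_m(1+\varepsilon)^{3m}}{(1-\theta)^m}\int_{\partial\Omega}(V+\varepsilon)^m\,d\mu+\frac{(\sup V)^m}{\theta^m}\,\mathcal R(\varepsilon).
$$
If $\mathcal R(\varepsilon)\to0$, let $\varepsilon\to0$ and then $\theta\to0$. Together with \eqref{lower}, this proves \eqref{weyl}.
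\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proof1}

We begin with a trace inequality for one cell. Traces on H\"older graphs are known to have fractional smoothness (see, e.g., \cite{Muha}). We need the endpoint exponent and the exact dependence on the H\"older constant. The proof adapts the classical argument of Gagliardo.

\begin{lemma}\label{local}
Let $0<\gamma<1$, and let $P\subset\mathbb{R}^m$ be a box of diameter $\delta$. Suppose that $K\ge\delta^{1-\gamma}$ and $|f(x)-f(z)|\le K|x-z|^\gamma$ for $x,z\in P$. Put
$$
D:=\{(x,y):x\in\mathrm{int}\,P,\ 0<f(x)-y<4K\delta^\gamma\}.
$$
For $u\in W^1_2(D)\cap C(\overline D)$, let $U(x):=u(x,f(x))$. Then
\begin{equation}\label{localineq}
\int_PY|U-U_P|^2\,dx\le A_1K\|Y\|_{L_{m/\gamma}(P)}\int_D|\nabla u|^2\,dx\,dy
\end{equation}
for every $Y\ge0$, where $A_1$ depends only on $m$ and $\gamma$.
\end{lemma}
\begin{proof}
The Meyers--Serrin construction approximates $u$, both uniformly and in $W^1_2(D)$, by functions from $C^\infty(D)\cap C(\overline D)$. So we may assume that $u$ is smooth in $D$. Put $G(x,s):=|\nabla u(x,f(x)-s)|$ if $(x,f(x)-s)\in D$, and $G(x,s):=0$ otherwise. Let
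$$
I(x,H):=\int_0^HG(x,s)\,ds .
$$

Take distinct points $x$ and $x+\zeta$ in the interior of $P$, and set $h:=K|\zeta|^\gamma$. The assumption on $K$ gives $|\zeta|\le h$. If $2h<t<3h$, then every point $(x+\tau\zeta,f(x)-t)$, $0\le\tau\le1$, lies below the graph at a depth between $h$ and $4h$, and hence belongs to $D$. Join the two points of the graph over $x$ and $x+\zeta$ by this horizontal segment and two vertical ones. Integrating $|\nabla u|$ along this path and averaging over $t$, we obtain
$$
|U(x+\zeta)-U(x)|\le I(x,4h)+I(x+\zeta,4h)+\frac{|\zeta|}h\int_0^1I(x+\tau\zeta,4h)\,d\tau .
$$
For fixed $\zeta$, the $L_2$ norm in $x$ of the right-hand side is at most $3\|I(\cdot,4h)\|_{L_2(\mathbb{R}^m)}$. We integrate in $\zeta$, substitute $H=4K|\zeta|^\gamma$, and use Hardy's inequality:
\begin{eqnarray*}
\int_P\int_P\frac{|U(x)-U(z)|^2}{|x-z|^{m+\gamma}}\,dx\,dz
&\le&9\int_{\mathbb{R}^m}\int_{\mathbb{R}^m}\frac{I(x,4K|\zeta|^\gamma)^2}{|\zeta|^{m+\gamma}}\,d\zeta\,dx\\
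&=&CK\int_{\mathbb{R}^m}\int_0^\infty\frac{I(x,H)^2}{H^2}\,dH\,dx\\
&\le&4CK\int_D|\nabla u|^2\,dx\,dy .
\end{eqnarray*}
Now \eqref{localineq} follows from Proposition \ref{facts}(b) and H\"older's inequality.
\end{proof}

Let $\Omega$ be of class $W^1_p$, $p>m$. By compactness, $\partial\Omega$ is the union of the graphs $\Gamma_1,\dots,\Gamma_J$ of functions $f_j\in W^1_p(Q_j)$ over closed cubes $Q_j$, each in its own coordinates. Moreover, there is $a>0$ such that the layers
$$
\{(x,y):x\in Q_j,\ 0<f_j(x)-y<a\}
$$
lie in $\Omega$. We put $\rho_j:=(1+|\nabla f_j|^2)^{1/2}$ and regard functions on $\Gamma_j$ as functions on $Q_j$.

\begin{lemma}\label{compact}
Let $0<\gamma<1$. If every $f_j$ is H\"older continuous with exponent $\gamma$ and $\rho_j\in L_{m/\gamma}(Q_j)$, then the trace is compact.
\end{lemma}
\begin{proof}
Let $K\ge1$ be a H\"older constant of $f_j$. Divide $Q_j$ into congruent cubes $P$ of diameter $\delta\le1$ with $4K\delta^\gamma\le a$. By Lemma \ref{local},
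$$
\int_{\Gamma_j}|u|^2\,d\mu\le2A_1K\max_P\|\rho_j\|_{L_{m/\gamma}(P)}\int_\Omega|\nabla u|^2\,dx+2\sum_P|U_P|^2\int_P\rho_j\,dx .
$$
Integration along vertical segments of length $a$ shows that each functional $u\mapsto U_P$ is bounded in the norm of $W^1_2(\Omega)$. Hence the trace operator is bounded. The maximum tends to $0$ as $\delta\to0$, so this operator maps weakly null sequences to null sequences.
\end{proof}

\begin{lemma}\label{clr}
If $\Omega$ is of class $W^1_{2m}$, then there is a constant $A_2$, independent of $\lambda$ and $V$, such that
\begin{equation}\label{clrineq}
N(\lambda,V)\le A_2\left(1+\lambda^m\sum_{j=1}^J\|\rho_j\|^m_{L_{2m}(Q_j)}\|V\rho_j\|^m_{L_{2m}(Q_j)}\right).
\end{equation}
\end{lemma}
\begin{proof}
For a box $P\subseteq Q_j$, put $K_P:=C_*\|\rho_j\|_{L_{2m}(P)}$. If $C_*=C_*(m)$ is large enough, then $K_P$ is a H\"older constant of $f_j$ on $P$ with exponent $1/2$, by Proposition \ref{facts}(a). It also satisfies $K_P\ge(\mathrm{diam}\,P)^{1/2}$, because $\rho_j\ge1$. After subdividing the cubes $Q_j$, we may assume that $4K_{Q_j}(\mathrm{diam}\,Q_j)^{1/2}\le a$; this affects only the constant $A_2$. Then Lemma \ref{local} applies to every box $P\subseteq Q_j$, with $\gamma=1/2$ and $K=K_P$, and the corresponding cell $D_P$ lies in $\Omega$.

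Fix $j$, write $\|\cdot\|$ for the norm in $L_{2m}(Q_j)$, and let $Y:=V\rho_j$. We may assume that $\|Y\|>0$. Apply Lemma \ref{cover} to the measure
$$
d\omega:=\left(\frac{\rho_j^{2m}}{\|\rho_j\|^{2m}}+\frac{Y^{2m}}{\|Y\|^{2m}}\right)dx .
$$
Each of the resulting boxes has $\omega(P)=2/n$, and so
$$
K_P\|Y\|_{L_{2m}(P)}\le C_*(2/n)^{1/m}\|\rho_j\|\,\|Y\| .
$$
The cell $D_P$ lies in the vertical cylinder over $P$. Hence no point belongs to more than $\beta_m$ cells. If $U_P=0$ for all boxes of the cover, then \eqref{localineq} yields
$$
\int_{\Gamma_j}V|u|^2\,d\mu\le\sum_P\int_PY|U|^2\,dx\le Cn^{-1/m}\|\rho_j\|\,\|Y\|\int_\Omega|\nabla u|^2\,dx ,
$$
with $C=C(m)$. Let $n=n_j$ be the smallest integer greater than $(CJ\lambda\|\rho_j\|\,\|Y\|)^m$. Then the right-hand side is at most $(J\lambda)^{-1}\int_\Omega|\nabla u|^2dx$. Summing over $j$, we see that $\mathcal E_{\lambda V}\ge0$ on the common kernel of at most $\beta_m\sum_jn_j$ linear functionals. Lemma \ref{morse}(i) gives \eqref{clrineq}.
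\end{proof}

We can now finish the proof. The trace is compact by Lemma \ref{compact} with $\gamma=1/2$. If $\mu(A)<\varepsilon$, then the projection of $A\cap\Gamma_j$ to $Q_j$ has Lebesgue measure less than $\varepsilon$. Since $\rho_j^{2m}$ is integrable, $\|\chi_A\rho_j\|_{L_{2m}(Q_j)}\to0$ as $\varepsilon\to0$, uniformly in $A$. So \eqref{clrineq} shows that $\mathcal R(\varepsilon)\to0$, and Theorem \ref{mainthm} follows from Proposition \ref{criterion}.

\section{Proofs of Theorem \ref{extthm} and Corollary \ref{chord}}\label{proof2}

For bounded $\mathcal M$, the next estimate is essentially that of Rozenblum and Tashchiyan \cite{RT}. The general case reduces to it after dividing $\mu$ by $\mathcal M$.

\begin{lemma}\label{clrext}
Under the assumptions of Theorem \ref{extthm}, the trace is compact and
\begin{equation}\label{clrextineq}
N(\lambda,V)\le A_3\left(1+\lambda^m\int_{\partial\Omega}V^m\mathcal M^{m-1}\,d\mu\right),
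\end{equation}
where $A_3$ does not depend on $\lambda$ or $V$.
\end{lemma}
\begin{proof}
The function $\mathcal M$ is positive, lower semicontinuous, and finite $\mu$-almost everywhere. Put $d\mu_0:=\mathcal M^{-1}d\mu$. If $y\in B(x,r)\cap\partial\Omega$, then $\mathcal M(y)\ge(2r)^{-m}\mu(B(x,r))$. Hence $\mu_0(B(x,r))\le(2r)^m$. Let
$$
d\omega:=(V\mathcal M)^m\,d\mu_0=V^m\mathcal M^{m-1}\,d\mu .
$$
This measure is finite and has no atoms, and we may assume that $\omega\ne0$. By H\"older's inequality and Proposition \ref{facts}(c),
\begin{equation}\label{boxineq}
\int_PV|w-w_P|^2\,d\mu\le C\omega(P)^{1/m}\int_P|\nabla w|^2\,dx
\end{equation}
for every box $P\subset\mathbb{R}^d$ and every smooth $w$.

Let $u\in W^1_2(\Omega)\cap C(\overline\Omega)$ and $w:=Tu$. The set of non-Lebesgue points of $w$ has zero $m$-dimensional Hausdorff measure (see \cite[Ch.~4]{EG}). At a Lebesgue point $x\in\partial\Omega$ where there is a tangent half-space, the value of $w$ equals $u(x)$, since $\Omega$ has positive density at $x$. Mollification and Fatou's lemma therefore show that \eqref{boxineq} holds for $w=Tu$, with $u-w_P$ in place of $w-w_P$ on the left.

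Use Lemma \ref{direction} to orient a cube containing $\overline\Omega$, and cover this cube as in Lemma \ref{cover}. If $u_\Omega=0$ and $(Tu)_P=0$ for all boxes of the cover, then \eqref{boxineq} and the Poincar\'e inequality in $\Omega$ give
$$
\int_{\partial\Omega}V|u|^2\,d\mu\le C\beta_d\left(\frac{\omega(\mathbb{R}^d)}n\right)^{1/m}\int_{\mathbb{R}^d}|\nabla Tu|^2\,dx
\le C_\Omega\left(\frac{\omega(\mathbb{R}^d)}n\right)^{1/m}\int_\Omega|\nabla u|^2\,dx .
$$
Let $n$ be the smallest integer greater than $(C_\Omega\lambda)^m\omega(\mathbb{R}^d)$. Lemma \ref{morse}(i) gives $N(\lambda,V)\le1+\beta_dn$, which proves \eqref{clrextineq}.

For $V=1$ and an arbitrary $n$, the same cover gives
$$
\int_{\partial\Omega}|u|^2\,d\mu\le C'n^{-1/m}\|u\|^2_{W^1_2(\Omega)}+2\sum_P\mu(P)|(Tu)_P|^2
$$
without any conditions on $u$. Compactness follows as in Lemma \ref{compact}.
\end{proof}

By \eqref{density} and \eqref{clrextineq}, $\mathcal R(\varepsilon)\to0$ as $\varepsilon\to0$. Theorem \ref{extthm} now follows from Proposition \ref{criterion}.

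\begin{proof}[Proof of Corollary \ref{chord}]
A chord-arc domain is an extension domain with bounded $\mathcal M$, so only the existence of tangent half-spaces has to be checked. Since $\mu$ is finite, $\Omega$ has finite perimeter. Both $\Omega$ and its complement have positive lower density at every boundary point. By the theorems of De Giorgi and Federer \cite[Ch.~5]{EG}, for $\mu$-almost every $x$ the sets $(\Omega-x)/r$ converge in $L_{1,\mathrm{loc}}$, as $r\to0$, to a half-space $\{y\cdot\mathbf n<0\}$.

Fix such an $x$ and $\varepsilon\in(0,1)$. Suppose that there are points $y_k\in\partial\Omega$ with $y_k\to x$ and $|(y_k-x)\cdot\mathbf n|>\varepsilon|y_k-x|$. The ball $B(y_k,\varepsilon|y_k-x|)$ lies on one side of the hyperplane through $x$ orthogonal to $\mathbf n$. Yet it contains a ball of radius $c\varepsilon|y_k-x|$ in $\Omega$, and another one outside $\overline\Omega$. This contradicts the convergence.

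So the two cones in Definition \ref{tangent}, truncated at a small radius, do not meet $\partial\Omega$. Each is connected, and hence lies either in $\Omega$ or outside $\overline\Omega$. The convergence shows that they lie on the required sides. The last assertion of the corollary holds because Lipschitz domains are chord-arc, and the chord-arc conditions are bi-Lipschitz invariant.
\end{proof}

\section{Concluding remarks}\label{remarks}

The following theorem shows that the integrability condition in Theorem \ref{mainthm} is the best possible one in the Orlicz scale. It plays the same role here as \cite[Theorem 7.2]{KS} does for Schr\"odinger operators.

\begin{theorem}\label{sharp}
Let $d\ge2$, and let $\Psi:[0,\infty)\to[0,\infty)$ be a non-decreasing function with $\Psi(t)=o(t^{2d-2})$ as $t\to\infty$. There is a function $f\ge0$, compactly supported in $(-1,1)^m$ and smooth outside the origin, with the following properties.\\
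{\rm (i)} $f$ is H\"older continuous with every exponent $\gamma<1$, it belongs to $W^1_p$ for every $p<2d-2$, and $\int_{(-1,1)^m}\Psi(|\nabla f|)\,dx<\infty$.\\
{\rm (ii)} The domain $\Omega:=\{(x,y):x\in(-1,1)^m,\ -1<y<f(x)\}$ has a boundary of finite measure and a discrete Steklov spectrum, but
$$
\limsup_{\lambda\to+\infty}\lambda^{-m}N(\lambda,1)=\infty .
$$
\end{theorem}
\begin{proof}
Adding $t^{2m}/\ln(e+t)$ to $\Psi$, we may assume that $t^p=O(\Psi(t))$ as $t\to\infty$ for every $p<2m$. Fix a nonzero function $b\in C_0^\infty((0,1)^m)$ with $0\le b\le1$, and let $B:=\max|\nabla b|$. Choose $t_k\ge k$ so large that
$$
\Psi(Bt_k)\le4^{-k}t_k^{2m},\qquad\ell_k:=k^{1/m}t_k^{-2}<2^{-k-1},\qquad k\in\mathbb N .
$$
Take a cube with edge length $\ell_k$ inside $(2^{-k-1},2^{-k})^m$. Divide it into congruent cubes with edge length $\delta_k\le e^{-t_k}$. On each small cube $x_0+(0,\delta_k)^m$, put
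$$
f_k(x):=t_k\delta_k\,b\left(\frac{x-x_0}{\delta_k}\right).
$$
Let $f_k:=0$ elsewhere, and $f:=\sum_kf_k$.

The H\"older seminorm of $f_k$ with exponent $\gamma$ is at most $B^\gamma t_k\delta_k^{1-\gamma}$. These numbers are summable for every $\gamma<1$, and so are the numbers $\max f_k$. Further,
$$
\sum_k\ell_k^m\Psi(Bt_k)\le\sum_kk4^{-k}<\infty .
$$
Since the functions $f_k$ have disjoint supports, (i) follows. Away from the origin, $\partial\Omega$ is Lipschitz. So $\Omega$ is of class $W^1_{4m/3}$, the measure $\mu$ is finite, and the trace is compact by Lemma \ref{compact} with $\gamma=3/4$.

Each small cube of the $k$th generation carries one spike $\{0<y<f_k(x)\}$. Let $u:=y/(t_k\delta_k)$ on the closure of this spike, and $u:=0$ on the rest of $\overline\Omega$. Then $u\in W^1_2(\Omega)\cap C(\overline\Omega)$, and
$$
\int_\Omega|\nabla u|^2\,dx\,dy=\frac{\delta_k^{m-1}}{t_k}\int b\,dx,\qquad
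\int_{\partial\Omega}|u|^2\,d\mu\ge t_k\delta_k^m\int b^2|\nabla b|\,dx .
$$
Hence $\mathcal E_{\lambda_k}[u]<0$ for
$$
\lambda_k:=\frac{A_4}{t_k^2\delta_k}\,,\qquad A_4:=\frac{2\int b\,dx}{\int b^2|\nabla b|\,dx}\,.
$$
There are $(\ell_k/\delta_k)^m$ such functions, and their supports are disjoint. Therefore
$$
\lambda_k^{-m}N(\lambda_k,1)\ge A_4^{-m}\ell_k^mt_k^{2m}=A_4^{-m}k .
$$
Since $\lambda_k\to\infty$, this proves (ii).
\end{proof}

The hypothesis of Theorem \ref{mainthm} is optimal as a condition on the size of $\nabla f$, but an individual domain can satisfy Weyl's law without it. For $d\ge3$, an otherwise smooth domain with an inward power peak is uniform and has bounded $\mathcal M$. So Theorem \ref{extthm} applies to it however sharp the peak is. We have not proved that \eqref{density} is optimal, and the method gives no estimate for the remainder in \eqref{weyl}.

\begin{thebibliography}{99}

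\bibitem{AH} D.R. Adams and L.I. Hedberg, {\em Function Spaces and Potential Theory.} Springer, Berlin, 1996.

\bibitem{Agr} M.S. Agranovich, On a mixed Poincar\'e--Steklov type spectral problem in a Lipschitz domain, {\it Russ. J. Math. Phys.} \textbf{13} (2006), 239--244.

\bibitem{BS} M.Sh. Birman and M.Z. Solomyak, {\em Quantitative Analysis in Sobolev Imbedding Theorems and Applications to Spectral Theory.} Amer. Math. Soc. Transl. Ser. 2, \textbf{114}, 1980.

\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon, and D. Sher, Some recent developments on the Steklov eigenvalue problem, {\it Rev. Mat. Complut.} \textbf{37} (2024), 1--161.

\bibitem{DJ} G. David and D. Jerison, Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals, {\it Indiana Univ. Math. J.} \textbf{39} (1990), 831--845.

\bibitem{DPV} E. Di Nezza, G. Palatucci, and E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, {\it Bull. Sci. Math.} \textbf{136} (2012), 521--573.

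\bibitem{EE} D.E. Edmunds and W.D. Evans, {\em Spectral Theory and Differential Operators.} Clarendon Press, Oxford, 1987.

\bibitem{EG} L.C. Evans and R.F. Gariepy, {\em Measure Theory and Fine Properties of Functions.} CRC Press, Boca Raton, 1992.

\bibitem{GP} A. Girouard and I. Polterovich, Spectral geometry of the Steklov problem, {\it J. Spectr. Theory} \textbf{7} (2017), 321--359.

\bibitem{Guz} M. de Guzm\'an, {\em Differentiation of Integrals in $\mathbb{R}^n$.} Springer, Berlin, 1975.

\bibitem{Jones} P.W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, {\it Acta Math.} \textbf{147} (1981), 71--88.

\bibitem{KLP} M. Karpukhin, J. Lagac\'e, and I. Polterovich, Weyl's law for the Steklov problem on surfaces with rough boundary, {\it Arch. Ration. Mech. Anal.} \textbf{247} (2023), Paper No. 77.

\bibitem{KS} M. Karuhanga and E. Shargorodsky, On negative eigenvalues of two-dimensional Schr\"odinger operators with singular potentials, {\it J. Math. Phys.} \textbf{61} (2020), 051509.

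\bibitem{HO} Local extensions of the Dirichlet-to-Neumann map and Weyl's law for higher order Steklov problems, preprint, arXiv:2612.48605.

\bibitem{MM} M. Marcus and V.J. Mizel, Transformations by functions in Sobolev spaces and lower semicontinuity for parametric variational problems, {\it Bull. Amer. Math. Soc.} \textbf{79} (1973), 790--795.

\bibitem{Muha} B. Muha, A note on the trace theorem for domains which are locally subgraph of a H\"older continuous function, {\it Netw. Heterog. Media} \textbf{9} (2014), 191--196.

\bibitem{NT} S.A. Nazarov and J. Taskinen, On the spectrum of the Steklov problem in a domain with a peak, {\it Vestnik St. Petersburg Univ. Math.} \textbf{41} (2008), 45--52.

\bibitem{NS} Yu. Netrusov and Yu. Safarov, Weyl asymptotic formula for the Laplacian on domains with rough boundaries, {\it Comm. Math. Phys.} \textbf{253} (2005), 481--509.

\bibitem{Roz} G.V. Rozenblum, The distribution of the discrete spectrum for singular differential operators, {\it Dokl. Akad. Nauk SSSR} \textbf{202} (1972), 1012--1015.

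\bibitem{RozC} G. Rozenblum, Eigenvalues of singular measures and Connes' noncommutative integration, {\it J. Spectr. Theory} \textbf{12} (2022), 259--300.

\bibitem{RozL} G. Rozenblum, Weyl asymptotics for Poincar\'e--Steklov eigenvalues in a domain with Lipschitz boundary, {\it J. Spectr. Theory} \textbf{13} (2023), 755--803.

\bibitem{RS} G. Rozenblum and E. Shargorodsky, Eigenvalue estimates and asymptotics for weighted pseudodifferential operators with singular measures in the critical case. In: {\em Partial Differential Equations, Spectral Theory, and Mathematical Physics.} EMS Press, 2021, 331--354.

\bibitem{RT} G. Rozenblum and G. Tashchiyan, Eigenvalues of the Birman--Schwinger operator for singular measures: the noncritical case, {\it J. Funct. Anal.} \textbf{283} (2022), 109704.

\bibitem{San} L. Sandgren, A vibration problem, {\it Medd. Lunds Univ. Mat. Sem.} \textbf{13} (1955), 1--84.

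\bibitem{Sol} M. Solomyak, Piecewise-polynomial approximation of functions from $H^\ell((0,1)^d)$, $2\ell=d$, and applications to the spectral theory of the Schr\"odinger operator, {\it Isr. J. Math.} \textbf{86} (1994), 253--275.

\bibitem{Sus} T.A. Suslina, Spectral asymptotics of variational problems with elliptic constraints in domains with piecewise smooth boundary, {\it Russ. J. Math. Phys.} \textbf{6} (1999), 214--234.

\end{thebibliography}
\end{document}
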